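# Fidelity decay of arbitrary noisy quantum protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fidelity of a noisy quantum protocol is usually estimated as $e^{-\lambda}$, where $\lambda$ is the mean number of errors. Quantum trajectory simulations suggested this law for chaotic algorithms, but existing proofs require random gates or $\lambda\ll1$. We prove it for every unitary protocol on $n$ qubits with a random input and local Markovian noise of comparable strength on all qubits. The relative error is $O(\lambda^2/n)$ for $\lambda\lesssim\sqrt n$. For phase flip noise the entanglement fidelity obeys the sharp bounds $e^{-\lambda}\le F_e\le e^{-\lambda}\cosh^n(\lambda/n)$ at all times, and improving the accuracy by any power of $n$ is DQC1-hard. A second theorem covers fixed inputs. For the baker's map with $o(n)$ steps, we show that the exponential law breaks down at $\lambda\sim\sqrt n$, where the correction factor is $\exp(11\lambda^2/30n)$. We also solve exactly a model of teleportation through a collectively damped chain.

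## I. Introduction

A quantum processor is always coupled to its surroundings, and the first thing one wants to know about a computation is how much of the ideal state survives. This is measured by the fidelity. Quantum trajectories [1] reduce the memory needed to compute it for $n$ qubits from $4^n$ to $2^n$, but the cost remains exponential and each protocol must be treated separately.

Carlo, Benenti, Casati, and Mejía-Monasterio [2] used trajectories to reach about twenty qubits. For the quantum baker's map with phase flips at rate $\gamma$ per qubit and per gate, they found that after $N_g$ gates

$$F\simeq e^{-\lambda},\qquad \lambda=n\gamma N_g. \tag{1}$$

They attributed this law to the decay of correlations caused by chaos, and expected it to hold for all algorithms that simulate chaotic systems. They also studied teleportation through a noisy chain [3], leaving open the analytical solution for collective damping.

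Equation (1), now called the digital error model, is a standard tool for interpreting experiments [4]. The results supporting it are of two kinds.

For arbitrary gates, the results are perturbative. The first-order loss of fidelity is independent of the gates [5, 6], while higher orders are not [7]. Carignan-Dugas, Alexander, and Emerson [8] proved that the fidelities of decoherent channels multiply up to an error of second order in the total infidelity. This $O(\lambda^2)$ estimate underlies recent benchmarking methods [9], but it gives no information once several errors are expected.

For random gates one can go further. Dalzell, Hunter-Jones, and Brandão [10] proved the law for the averaged cross-entropy benchmark under weak unital noise. Samos Sáenz de Buruaga *et al.* [11] derived it for dissipative circuits scrambled by global random unitaries, and observed it numerically in more structured ensembles. These averages can reach long times, but they do not certify a given algorithm.

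In this work we show that neither chaos nor random gates are needed. For every protocol, the $O(\lambda^2)$ error is replaced by a relative error $O(\lambda^2/n)$. The proven range of Eq. (1) thus grows from $\lambda\ll1$ to $\lambda\ll\sqrt n$. This range is optimal, and the baker's map itself violates the law beyond it.

In Sec. II we derive the general bounds, first for random and then for fixed initial states. In Sec. III we apply them to the usual noise channels and show that the remaining correction is hard to compute. Section IV solves the teleportation problem, Sec. V treats the baker's map, and Sec. VI contains our conclusions.

## II. Superoperators, quantum trajectories, and fidelity

### A. Master equation and fidelity

We set $\hbar=1$ and $N=2^n$. A *protocol* is any unitary evolution $U_t$, $0\le t\le T$, made of finitely many instantaneous gates and a piecewise continuous Hamiltonian. No locality is assumed for it. The noise adds to the equation of motion the term

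$$\mathcal L\rho=-i[H_e,\rho]+\sum_\mu L_\mu\rho L_\mu^\dagger-\tfrac12\{K,\rho\},\qquad K=\sum_\mu L_\mu^\dagger L_\mu . \tag{2}$$

The jump operators $L_\mu$ and the coherent error $H_e$ may depend on the protocol, and on time in a piecewise continuous way.

We write $\hat V$ for the superoperator $\rho\mapsto V\rho V^\dagger$. With the Hilbert–Schmidt inner product, superoperators are matrices on $(\mathbb C^4)^{\otimes n}$, with one site per qubit. For both operators and superoperators, $\operatorname{Tr}$ is the trace and $\operatorname{tr}$ is the trace divided by the dimension, so that $\operatorname{tr}\hat V=|\operatorname{tr}V|^2$. We use the norms $\|X\|_p=(\operatorname{tr}|X|^p)^{1/p}$ and the operator norm $\|X\|$.

Let $\Phi_{t,s}$ be the propagator of the interaction picture generator $\mathcal L_I(t)=\hat U_t^{-1}\mathcal L(t)\hat U_t$, and let $\Phi=\Phi_{T,0}$. The fidelity for an input $\psi$ and the entanglement fidelity are

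$$F=\langle\psi|\Phi(P)|\psi\rangle,\quad P=|\psi\rangle\langle\psi|,\qquad F_e=\operatorname{tr}\Phi .$$

The Haar average of $F$ is $(NF_e+1)/(N+1)$ [12]. For the inputs used in Ref. [2], with amplitudes $e^{i\theta_x}/\sqrt N$ and independent uniform phases, we have

$$F_e\le \mathbb E F\le F_e+1/N,\qquad \operatorname{Var}F\le16/N. \tag{3}$$

Indeed, a Kraus operator $M$ of $\Phi$ contributes $|\operatorname{tr}M|^2+N^{-2}\sum_{x\ne y}|M_{xy}|^2$ to the mean, and $\sum_M\operatorname{Tr}M^\dagger M=N$. For the variance, put $J=\Phi(P)+\Phi^\dagger(P)$, so that $\|J\|\le2$. Then $|\partial F/\partial\theta_x|\le2|(J\psi)_x|/\sqrt N$, and the Poincaré inequality on the torus, $\operatorname{Var}F\le\mathbb E|\nabla F|^2$, gives the claim. For random inputs it is therefore enough to study $F_e$.

### B. Random initial states

Two numbers, both computed from the noise alone, control $F_e$. The first is the mean number of errors,

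$$\lambda=\int_0^T\Lambda\,dt,\qquad \Lambda=-\operatorname{tr}\mathcal L=\sum_\mu\left(\operatorname{tr}L_\mu^\dagger L_\mu-|\operatorname{tr}L_\mu|^2\right).$$

To define the second, let $E_j$ take the normalized partial trace over the sites $j,\dots,n-1$ and replace them by the identity. Set $d_j=(E_{j+1}-E_j)\mathcal L$, so that $\mathcal L+\Lambda=\sum_{j=0}^{n-1}d_j$. We define

$$\delta=\int_0^T\sigma\,dt,\qquad \sigma^2=\sum_j\|d_j\|^2. \tag{4}$$

For single-qubit noise, $d_j$ is the traceless part of the generator on qubit $j$. More generally, if $\mathcal L=\sum_e\mathcal L_e$ with $\mathcal L_e$ acting on a set $e$ of qubits, then $\|d_j\|\le2\sum_{e\ni j}\|\mathcal L_e\|$, since the other terms cancel in $d_j$. If this sum is $O(\Gamma)$ and $\Lambda$ is of order $n\Gamma$, then

$$\delta=O(\lambda/\sqrt n).$$

This includes nonunital noise, two-qubit errors, and crosstalk in any geometry. Finally, let

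$$A(t)=\mathcal L_I(t)+\Lambda(t),\qquad \bar A=\int_0^TA(t)\,dt .$$

We speak of *Pauli noise* when $H_e=0$ and each $L_\mu$ is a multiple of a nonidentity Pauli string.

**Theorem 1.** *For every protocol and every noise of the form (2),*

$$F_e\le e^{-\lambda+\delta^2/2}. \tag{5}$$

*Moreover $|\operatorname{tr}\bar A^2|\le\delta^2$, and for $\delta\le1$*

$$\left|e^{\lambda}F_e-1-\tfrac12\operatorname{tr}\bar A^2\right|\le2\delta^3. \tag{6}$$

*For Pauli noise $F_e\ge e^{-\lambda}$. If the Pauli noise is also independent of time, then*

$$e^{-\lambda}\le F_e\le\operatorname{tr}e^{T\mathcal L}, \tag{7}$$

*so that no protocol has a higher fidelity than the idle one.*

To derive these bounds we introduce the entire function

$$f(z)=\operatorname{tr}\,\mathcal T\exp\Big(z\int_0^TA(t)\,dt\Big)=\sum_{m\ge0}f_mz^m ,$$

where $\mathcal T$ denotes time ordering. It satisfies $F_e=e^{-\lambda}f(1)$. We show that, for all complex $z$,

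$$|f(z)|\le e^{|z|^2\delta^2/2}. \tag{8}$$

We first work at a fixed time. With $\operatorname{Re}X=(X+X^\dagger)/2$, we claim that

$$\operatorname{tr}e^{\operatorname{Re}(zA)}\le e^{|z|^2\sigma^2/2}. \tag{9}$$

This is Azuma's martingale argument, used for many-qubit observables in Ref. [13] and applied here to the noise generator. The conjugation by $\hat U_t$ is unitary and can be dropped. Put $r_j=\operatorname{Re}(zd_j)$, $a=|z|\,\|d_j\|$, and $R_j=\sum_{i<j}r_i$. Convexity gives $e^{r_j}\le\cosh a+r_j\,(\sinh a)/a$. The matrix $R_j$ acts only on sites below $j$, and $E_jr_j=0$. The Golden–Thompson inequality, $\operatorname{tr}e^{X+Y}\le\operatorname{tr}e^Xe^Y$ for Hermitian $X,Y$, therefore gives

$$\operatorname{tr}e^{R_{j+1}}\le\operatorname{tr}(e^{R_j}e^{r_j})\le\cosh a\,\operatorname{tr}e^{R_j}\le e^{a^2/2}\operatorname{tr}e^{R_j}.$$

Iterating over $j$ proves Eq. (9).

Next we combine different times, using two standard facts [14]. The first is Hölder's inequality, $|\operatorname{tr}\prod_iX_i|\le\prod_i\|X_i\|_{p_i}$ for $\sum_i1/p_i=1$. The second is $\|e^X\|_p\le\|e^{\operatorname{Re}X}\|_p$, which follows from Hölder's inequality and the Trotter formula.

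Suppose that $A$ and $\sigma$ take constant values $A_i,\sigma_i$ on consecutive intervals of length $\Delta_i$. Intervals with $\sigma_i=0$ contribute the identity. For the others choose $p_i=\delta/(\sigma_i\Delta_i)$. By Eq. (9),

$$\|e^{z\Delta_iA_i}\|_{p_i}\le\left(\operatorname{tr}e^{\operatorname{Re}(p_i\Delta_izA_i)}\right)^{1/p_i}\le e^{|z|^2\delta\,\sigma_i\Delta_i/2}.$$

The product over $i$ gives Eq. (8). Piecewise continuous generators follow by refining the partition.

Setting $z=1$ proves Eq. (5). Cauchy's estimate on the circle $|z|=\sqrt m/\delta$ gives

$$|f_m|\le(e\delta^2/m)^{m/2}. \tag{10}$$

We have $f_0=1$, and $f_1=0$ because $A$ is traceless. Cyclicity of the trace gives $f_2=\frac12\operatorname{tr}\bar A^2$. Equation (6) now follows from

$$\sum_{m\ge3}(e/m)^{m/2}<0.87+0.47+0.22+\sum_{m\ge6}(e/6)^{m/2}<2 .$$

The $d_j$ are mutually orthogonal, so $\|A\|_2\le\sigma$ and $|\operatorname{tr}\bar A^2|\le\|\bar A\|_2^2\le\delta^2$.

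For Pauli noise, $\mathcal L+\Lambda=\sum_\mu\hat L_\mu$. Each $f_m$ is then a sum of integrals of terms $|\operatorname{tr}V|^2$, so $f_m\ge0$. This gives the familiar no-jump bound $F_e\ge e^{-\lambda}$ (see, e.g., Ref. [15]). If $\mathcal L$ is also constant, it is a fixed Hermitian matrix. Hölder's inequality with $p_i=T/\Delta_i$ then gives $F_e\le\prod_i(\operatorname{tr}e^{T\mathcal L})^{\Delta_i/T}$, which is Eq. (7). ∎

For Pauli noise, $e^{-\lambda}f_m$ is the contribution of the trajectories with $m$ jumps. Equation (10) says that, whatever the gates, such a trajectory returns to the ideal state with probability $O(n^{-m/2})$ at fixed $m$.

### C. Fixed initial states

For a fixed input the error rate depends on the state. Let $\psi_t=U_t\psi$, where $\psi$ may be entangled with a noiseless reference system. Let $Q=1-|\psi_t\rangle\langle\psi_t|$, and let $\langle\cdot\rangle$ denote expectation in $\psi_t$. The first-order decay rate is [16]

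$$\Lambda_\psi(t)=\sum_\mu\left(\langle L_\mu^\dagger L_\mu\rangle-|\langle L_\mu\rangle|^2\right).$$

We ask when it can be exponentiated. Put $G(t,s)=\exp(-\int_s^t\Lambda_\psi)$ and define

$$S=\sum_\mu QL_\mu^\dagger|\psi_t\rangle\langle\psi_t|L_\mu Q,$$

$$v=Q\Big(\sum_\mu\langle L_\mu^\dagger\rangle L_\mu-\tfrac12K-iH_e\Big)\psi_t,\qquad w=Q\Big(\sum_\mu\langle L_\mu\rangle L_\mu^\dagger-\tfrac12K+iH_e\Big)\psi_t .$$

**Theorem 2.** *Suppose that, for all $t\le T$,*

$$\int_0^tG(t,s)\|S_s\|\,ds\le C,\quad\int_0^tG(t,s)\|w_s\|\,ds\le D,\quad\int_0^tG(s,0)\|v_s\|\,ds\le D .$$

*Then*

$$|F-G(T,0)|\le3C+8D^2. \tag{11}$$

To prove this we use the interaction picture, where $P$ and $Q$ are constant. We may assume $C\le1$. Let $\mathcal A_t=\mathcal L_I(t)+\Lambda_\psi(t)$. Decomposing into $P$ and $Q$ blocks gives

$$\mathcal A_s(P)=R_s+V_s,\qquad \mathcal A_t^\dagger(P)=S_t+W_t .$$

Here $V=|v\rangle\langle\psi|+\text{h.c.}$ and $W=|w\rangle\langle\psi|+\text{h.c.}$, while $R=\sum_\mu QL_\mu PL_\mu^\dagger Q$ is positive and has trace $\Lambda_\psi$. We apply Duhamel's formula once from each end of the time interval. The first-order term vanishes because $\mathcal A_s(P)$ has no $PP$ block, and we obtain

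$$F-G(T,0)=\iint_{s<t}G(T,t)\,G(s,0)\operatorname{Tr}\big[(S_t+W_t)\,\Phi_{t,s}(R_s+V_s)\big]\,ds\,dt. \tag{12}$$

Consider the state $\rho_t=\Phi_{t,s}(R_s)/\Lambda_\psi(s)$, omitting times at which $R_s=0$. Its overlap $y(t)=\langle\psi|\rho_t|\psi\rangle$ vanishes at $t=s$. The Cauchy–Schwarz inequality gives $|\operatorname{Tr}W_t\rho_t|\le2\|w_t\|\sqrt y$, and hence

$$\dot y\le-\Lambda_\psi y+\|S_t\|+2\|w_t\|\sqrt y .$$

The maximum $y_*$ of $y$ therefore satisfies $y_*\le C+2D\sqrt{y_*}$, so that $\sqrt{y_*}\le\sqrt C+2D$.

The operator $\Phi_{t,s}(V_s)$ is Hermitian and traceless, with trace norm at most $2\|v_s\|$. Also $S_t\ge0$, $\|W_t\|=\|w_t\|$, and $\int_0^T\Lambda_\psi(s)G(s,0)\,ds\le1$. The terms $SR$, $SV$, $WR$, and $WV$ in Eq. (12) are thus bounded by $C$, $CD$, $2D(\sqrt C+2D)$, and $2D^2$, respectively. Their sum is at most $C+3D\sqrt C+6D^2\le3C+8D^2$. ∎

## III. Noise channels

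### A. Phase flip, depolarizing, and damping channels

For a circuit with gates separated by a time $\tau$, we put $\gamma=\Gamma\tau$ and $T=N_g\tau$.

The phase flip channel has $L_j=\sqrt\Gamma Z_j$, so $\lambda=n\gamma N_g$ and $\delta=\lambda/\sqrt n$. Equation (7) becomes

$$e^{-\lambda}\le F_e\le e^{-\lambda}\cosh^n(\lambda/n)\le e^{-\lambda+\lambda^2/2n}. \tag{13}$$

Together with Eq. (3), this proves Eq. (1) for every algorithm when $\lambda\ll\sqrt n$. In particular, the fidelity reaches a fixed level $F_0$ after $-\ln F_0\,[1+O(1/n)]/(n\gamma)$ gates, as predicted in Ref. [2] for chaotic algorithms.

Both bounds on $F_e$ are sharp. The idle circuit attains $e^{-\lambda}\cosh^n(\lambda/n)$. Independent Haar random $n$-qubit gates with $\tau\to0$ turn the noise, on average, into global depolarization, and give

$$F_e=N^{-2}+(1-N^{-2})e^{-\lambda/(1-N^{-2})}\le e^{-\lambda}+N^{-2}.$$

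For depolarizing noise, with each of $X_j,Y_j,Z_j$ at rate $\Gamma/3$, we find

$$e^{-\lambda}\le F_e\le\left(\frac{1+3e^{-4\lambda/3n}}{4}\right)^n .$$

For example, at $n=100$ and $\lambda=5$ this fixes the fidelity of every circuit to within 5%. For any Pauli noise, $\Phi$ is a mixture that contains the identity with weight $e^{-\lambda}$. Half its diamond distance from the identity therefore lies between $1-F_e$ and $1-e^{-\lambda}$. The $O(\lambda^2)$ uncertainty in the diamond distance estimate of Ref. [9] is thus also reduced by a factor of order $n$ for local noise.

For independent amplitude damping, $L_j=\sqrt\Gamma\sigma_j^-$, the matrix $d_j$ vanishes on coherences and equals $\Gamma\left(\begin{smallmatrix}1/2&1\\0&-1/2\end{smallmatrix}\right)$ on populations. Hence $\lambda=n\Gamma T/2$ and $\delta=(1+\sqrt2)\lambda/\sqrt n$ in Eqs. (5) and (6).

In the collective damping model of Refs. [2, 3], every excited configuration decays at the same total rate:

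$$L_j=\sqrt\Gamma\,\sigma_j^-\,\nu^{-1/2}. \tag{14}$$

Here $\nu$ counts the excited qubits, and $\nu^{-1/2}$ is set to zero on the ground state. This noise is not local, but Theorem 2 applies with a maximally entangled input, for which $F=F_e$. The $L_j$ are traceless and orthogonal with equal norms, and $K=\Gamma(1-|0\rangle\langle0|)$. It follows that $\Lambda_\psi=\Gamma(1-1/N)$, $\|S\|=\Lambda_\psi/n$, and $\|v\|=\|w\|=\Lambda_\psi/(2\sqrt{N-1})$. For every protocol and all times,

$$\left|F_e-e^{-\Gamma T(1-1/N)}\right|\le\frac3n+\frac2{N-1}.$$

We now turn to fixed inputs under single-qubit noise. Let $\chi$ be such that

$$\Big\|Q\sum_jO_j\psi_t\Big\|^2\le\chi\sum_j\|O_j\|^2$$

for all times and all operators $O_j$ acting on qubit $j$. Bounded $\chi$ means that additive observables have normal fluctuations, a condition that Shimizu and Miyadera related to stability against noise [17]. For instance, a depth-$d$ circuit of two-qubit gates acting on a product state has $\chi\le4^d$, since each qubit is correlated with at most $4^d$ qubits.

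Take $H_e=0$, and suppose that $\sum_\mu\|L_\mu\|^2\le\Gamma$ on each qubit. The norm $\|S\|$ is the maximum of $\|Q\sum_\mu z_\mu L_\mu^\dagger\psi_t\|^2$ over unit vectors $z$, so $\|S\|\le\chi\Gamma$. Likewise $\|v\|,\|w\|\le\frac32\Gamma\sqrt{\chi n}$. With $\ell=n\Gamma T$, Eq. (11) gives

$$\left|F-e^{-\int_0^T\Lambda_\psi dt}\right|\le\frac{\chi}{n}\,(3\ell+18\ell^2). \tag{15}$$

For depolarizing noise we have $\Lambda_\psi\ge2n\Gamma/3$ and $\|v\|=\|w\|\le\Gamma\sqrt{\chi n}/3$. The right side of Eq. (15) can then be replaced by $7\chi/n$, uniformly in time.

Some condition on the state is necessary. An idle GHZ state has $\chi=n$, and under phase flips its fidelity is $(1+e^{-2\lambda})/2$ instead of $e^{-\lambda}$.

### B. Limits of classical simulation

At fixed $\lambda$, Eq. (13) gives $F_e$ to accuracy $O(1/n)$ without any simulation. An efficient classical method is unlikely to do much better. Recall that estimating $\operatorname{Re}\operatorname{tr}V$ for a circuit $V$ to inverse polynomial accuracy is complete for the one-clean-qubit class DQC1 [18]. A link between this class and fidelity decay was found in Ref. [19].

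**Theorem 3.** *For any fixed $\epsilon>0$, computing $F_e$ to additive accuracy $n^{-1-\epsilon}$ for polynomial-size circuits with phase flip noise and $\lambda=1$ is DQC1-hard.*

Let $V$ act on $m$ qubits, and put $q=\operatorname{Re}\operatorname{tr}V$. Adding a control qubit replaces $q$ by $(1+q)/2$, so we may assume $q\ge0$. Add $n-m$ further qubits, with $n\ge m^2$, and define

$$U=\Pi_+\otimes1+\Pi_-\otimes V,\qquad\Pi_\pm=\tfrac12\big(1\pm X^{\otimes(n-m)}\big).$$

This is a controlled $V$ together with $O(n)$ Hadamard and CNOT gates. For an added qubit $j$ we have $Z_j\Pi_\pm=\Pi_\mp Z_j$, and so

$$U^\dagger Z_jU=Z_j(\Pi_+\otimes V^\dagger+\Pi_-\otimes V),\qquad \operatorname{tr}(Z_iU^\dagger Z_jU)=q\,\delta_{ij}.$$

For each of the other $m$ qubits, Bessel's inequality gives $\sum_i|\operatorname{tr}(Z_iU^\dagger Z_jU)|^2\le1$.

Place $U$ between two idle periods, each $n$ times as long as $U$, and take $\Gamma T=1/n$. Then $\delta=n^{-1/2}$, and $\bar A$ differs from $T[A(0)+A(T)]/2$ by $O(\delta/n)$ in the 2-norm. Hence $\operatorname{tr}\bar A^2=(1+q^2)/2n+O(m/n^2)$, and Eq. (6) gives

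$$eF_e=1+\frac{1+q^2}{4n}+O(n^{-3/2}).$$

The assumed accuracy determines $q^2$ to within $O(n^{-\epsilon}+n^{-1/2})$. Taking $n$ to be a large enough polynomial yields $q$ to any inverse polynomial accuracy. ∎

## IV. Quantum teleportation

In the protocol of Refs. [2, 3], a chain of $n$ qubits starts in the state

$$\tfrac1{\sqrt2}(|00\rangle+|11\rangle)\otimes\sum_yc_y|y\rangle .$$

One half of the Bell pair is carried to the far end by $n-2$ swap gates, under the noise (14). The pair is then used to teleport $(|0\rangle+|1\rangle)/\sqrt2$. The fidelity now refers to a single qubit, so it needs a separate calculation.

Let $\theta=\gamma(n-2)$, and let $p_r=\sum_{|y|=r}|c_y|^2$, where $|y|$ is the number of ones in $y$. The exact fidelity is

$$F=\frac12+\frac12\sum_{r=0}^{n-2}p_r\sum_{m=0}^\infty\frac{e^{-\theta}\theta^m}{m!}\,g_{r,m}, \tag{16}$$

where

$$g_{r,m}=\sqrt{\frac{(r-m+1)(r-m+2)}{(r+1)(r+2)}}\quad(m\le r),\qquad g_{r,m}=2^{r-m}g_{r,r}\quad(m>r).$$

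To obtain Eq. (16), note that the noise is invariant under permutations of the qubits, so the swaps can be postponed to the end. The noise also preserves the bitwise difference between the ket and the bra of a matrix element. A jump on a qubit requires both of them to have a 1 there. The only coherence of the reduced pair is therefore $\rho_{00,11}$ and its conjugate, and every Bell outcome gives $F=\frac12+\operatorname{Re}\rho_{00,11}$.

Let $a_r$ be the sum of the coefficients of $|00,y\rangle\langle11,y|$ over $|y|=r$. Then $\rho_{00,11}=\sum_ra_r$ and $a_r(0)=p_r/2$. Each such element admits $r$ jumps, each with weight $\Gamma/\sqrt{r(r+2)}$. It decays at rate $\Gamma$ for $r\ge1$, and at rate $\Gamma/2$ for $r=0$, where the ket is the ground state.

Thus $\dot a=\Gamma(M-1)a$, where $M$ lowers $r\ge1$ to $r-1$ with the factor $\sqrt{r/(r+2)}$ and multiplies the component $r=0$ by $1/2$. The product of $m$ such factors telescopes to $g_{r,m}$. Expanding $e^{\theta(M-1)}$ gives Eq. (16).

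For a chain with random phases and equal moduli, $p_r=2^{-(n-2)}\binom{n-2}r$. As $n\to\infty$ at fixed $\gamma$, we have $r/n\to1/2$ and $m/n\to\gamma$ in probability. Since $0\le g_{r,m}\le1$,

$$\lim_{n\to\infty}F=\max\{1-\gamma,\tfrac12\}. \tag{17}$$

The nonexponential decay found numerically in Ref. [2] thus becomes linear in a long chain, with a sharp threshold at $\gamma=1/2$.

## V. The quantum baker's map

The quantum baker's map [20] is

$$B=\mathcal F_n^{-1}(1\otimes\mathcal F_{n-1}),\qquad \langle y|\mathcal F_m|x\rangle=2^{-m/2}e^{2\pi ixy/2^m},$$

where the identity acts on the most significant qubit. We use the textbook circuit for $\mathcal F_m$. For $j=m-1,\dots,0$, it applies a Hadamard gate to qubit $j$, followed by $j$ controlled phases with the lower qubits. Bit reversal is done by relabeling, and inverses are run as mirror images.

One map step takes $n^2$ gates. As in Ref. [2], we run $k$ steps forward and $k$ steps backward under phase flip noise, so that $\lambda=2\gamma n^3k$.

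**Theorem 4.** *Let $n\to\infty$ with $1\le k=o(n)$ and $\lambda/\sqrt n\to\xi<\infty$. Then*

$$e^\lambda F_e\to\exp\left(\tfrac{11}{30}\xi^2\right). \tag{18}$$

By Eq. (3), the same limit holds in probability for inputs with random phases. The derivation rests on the fact that the map approximately shifts the qubits [21], so that errors at different steps can cancel. We first make this quantitative.

**Shift of the error operators.** Let $Z_j=(-1)^{x_j}$ and $W_l=\mathcal F_n^{-1}Z_l\mathcal F_n$ be the signs of the position and momentum bits. We will use the elementary bound

$$\sum_{r\ne0}r^{-2}\min(1,|r|2^{-h})\le\eta_h:=2(h+2)2^{-h}.$$

For $0\le j\le n-2$ we claim that

$$\|B^{-1}Z_{j+1}B-Z_j\|_2^2\le4\eta_j,\qquad\|B^{-1}W_jB-W_{j+1}\|_2^2\le4\eta_j. \tag{19}$$

Summing a geometric series shows that $|\langle x'|B|x\rangle|^2$ depends only on $r=x'-2x$ modulo $N$, taken with $|r|\le N/2$. It equals $1/2$ for $r=0$ and vanishes for the other even $r$. For odd $r$ it equals $2/[N^2\sin^2(\pi r/N)]\le r^{-2}$.

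The first squared norm in Eq. (19) is four times the probability that $x'_{j+1}\ne x_j$, with $x$ uniform. Adding $r$ changes bit $j+1$ of $2x$ for at most a fraction $|r|2^{-j}$ of all $x$, which proves the first bound. The second follows from the first because $\mathcal F_nB^{-1}\mathcal F_n^{-1}$ is the complex conjugate of $B$.

**Position and momentum errors.** The two bases are mutually unbiased. The normalized trace of a product of $Z$'s times a product of $W$'s therefore factorizes. It follows that

$$\operatorname{tr}(XY)=\operatorname{tr}X\operatorname{tr}Y \tag{20}$$

whenever $X$ is a polynomial in the $\hat Z_i$ and $Y$ is a polynomial in the $\hat W_l$.

Now take $X=\Gamma\sum_{i\in I}\hat Z_i$ and $Y=\Gamma\sum_{l\in J}\hat W_l$, for any index sets $I$ and $J$. We claim that

$$\|[X,Y]\|_2^2\le96\,n\Gamma^4. \tag{21}$$

Put $q=n-1-l$. The Fourier series of a square wave shows that $W_l$ connects $x$ only to $x+r2^q$ modulo $N$, with $r$ odd and $|r|\le2^l$. The amplitude has modulus $2^{-l}/|\sin(\pi r/2^{l+1})|\le1/|r|$. Hence $\operatorname{tr}(Z_iW_lZ_iW_l)=1-2\pi_{il}$, where $\pi_{il}$ is the probability that this move changes bit $i$ of a uniform $x$. We have $\pi_{il}=0$ for $i<q$, and $\pi_{il}\le\eta_{i-q}$ otherwise. Therefore $\sum_i\pi_{il}\le\sum_h\eta_h=12$.

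All terms in the expansion of $\operatorname{tr}XYXY$ are nonnegative, so we may keep only those with repeated indices. Using Eq. (20) for $\operatorname{tr}X^2Y^2$, we get

$$\|[X,Y]\|_2^2=2\operatorname{tr}X^2Y^2-2\operatorname{tr}XYXY\le2\Gamma^4\sum_{i\in I,\,l\in J}\left[1-(1-2\pi_{il})^2\right]\le96\,n\Gamma^4 .$$

**The noise generator along the circuit.** Choose the time unit so that $T=1$. Then $\Gamma=\lambda/n=O(n^{-1/2})$.

A phase flip commutes with every gate except the Hadamard gates on its own wire. Consider step $s$, with $0\le s<k$, and the wire that enters it carrying position bit $j\le n-2$. This wire meets two Hadamard gates. In the interaction picture its error operator is successively

$$B^{-s}Z_jB^s,\qquad B^{-s-1}W_{n-2-j}B^{s+1},\qquad B^{-s-1}Z_{j+1}B^{s+1}. \tag{22}$$

The middle stage lasts $j^2/2+O(n)$ gates in each of the two Fourier transforms. It thus takes a fraction $(j/n)^2+O(1/n)$ of the step. The backward evolution goes through the same operators in reverse order.

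Let $h_0=\lceil\sqrt n\,\rceil$, and call a wire *interior* if $k+h_0\le j\le n-2-h_0$. For such a wire put $i=j-s$. Iterating Eq. (19), we can replace the operators (22) by $Z_i$, $W_{n-1-i}$, and $Z_i$. The error in the 2-norm is at most $\sum_{h\ge h_0}2\sqrt{\eta_h}$, which decays faster than any power of $n$. The error in the corresponding superoperators is at most twice as large.

The other $o(n)$ wires contribute mutually orthogonal terms to $A(t)$, with total norm $\Gamma\,o(\sqrt n)=o(1)$. Uniformly in $t$, therefore,

$$\|A(t)-X(t)-Y(t)\|_2\to0, \tag{23}$$

where $X(t)$ and $Y(t)$ are sums of the kind appearing in Eq. (21).

Write $\int_0^1X\,dt=\sum_ia_i\hat Z_i$ and $\int_0^1Y\,dt=\sum_ib_i\hat W_{n-1-i}$. All coefficients lie in $[0,\Gamma]$. Since $k=o(n)$, for all but $o(n)$ labels we have, uniformly,

$$a_i=\Gamma[1-(i/n)^2+o(1)],\qquad b_i=\Gamma[(i/n)^2+o(1)].$$

Consequently

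$$\sum_i(a_i^2+b_i^2)\to\xi^2\int_0^1\left[(1-u^2)^2+u^4\right]du=\tfrac{11}{15}\xi^2. \tag{24}$$

**The limit.** Each of $A(t)$, $X(t)$, and $Y(t)$ is $\Gamma$ times a sum of at most $n$ commuting signs, which are independent and uniform with respect to $\operatorname{tr}$. By Khintchine's inequality their $p$-norms are at most $\Gamma\sqrt{pn}$, which is bounded for fixed $p$.

Fix $m$ and consider the integrand $\operatorname{tr}A(t_m)\cdots A(t_1)$ of $f_m$. By Hölder's inequality and Eq. (23), each $A$ can be replaced by $X+Y$ at a cost $o(1)$. By Hölder's inequality and Eq. (21), all factors $X$ can then be moved to the left of all factors $Y$, again at a cost $o(1)$. The resulting traces factorize by Eq. (20). The $X(t)$ commute among themselves, and so do the $Y(t)$. Hence $f_m$ differs by $o(1)$ from the coefficient of $z^m$ in

$$\operatorname{tr}e^{z\int X}\;\operatorname{tr}e^{z\int Y}=\prod_i\cosh(za_i)\cosh(zb_i).$$

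Since $\Gamma\to0$, Eq. (24) shows that this product converges locally uniformly to $\exp(11\xi^2z^2/30)$. The bound (10) is summable uniformly in $n$, so we may sum over $m$ at $z=1$. This proves Eq. (18). ∎

Because all $f_m$ are nonnegative, $e^\lambda F_e$ increases with $\gamma$ for a given circuit. Combining this with Eqs. (13) and (18), we conclude that for $k=o(n)$

$$e^\lambda F_e\to1\quad\text{if and only if}\quad\lambda=o(\sqrt n).$$

The law (1) thus fails at the same scale for the baker's map as for an idle register. This remains true when $k\gg\sqrt n$, where at $\lambda\sim\sqrt n$ each map step loses a vanishing fraction of the fidelity. The dynamics only changes the coefficient of $\lambda^2/n$ from $1/2$ to $11/30$. By Eq. (24), that number is set by the timing of the Hadamard gates.

## VI. Conclusion

We have proved the exponential decay of fidelity for arbitrary unitary protocols with random inputs, with relative error $O(\lambda^2/n)$ for $\lambda\lesssim\sqrt n$. The law holds because an error can occur on any of $n$ qubits, and no sequence of gates can make more than a small fraction of the errors cancel. The range $\lambda\ll\sqrt n$ is optimal even for the baker's map, and a polynomially better accuracy would solve a DQC1-complete problem. For fixed inputs with normal fluctuations, the law holds with a state-dependent rate and an additive error $O(1/n)$ at a fixed mean number of errors.

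Our bounds concern the fidelity of the whole register and do not cover protocols with measurements or resets. For random circuits, ensemble methods [10] reach longer times than is possible for arbitrary ones. Two questions remain open: the correction for the baker's map when $k$ is of order $n$ or larger, and the conditions under which a fixed input obeys the law with a small relative error at very low fidelity.
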